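# A short proof of the multiple action formulas for trigonometric GL(3) Bethe vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belliard, Pakuliak, Ragoucy and Slavnov computed the action of a product $T_{ij}(w_1)\cdots T_{ij}(w_n)$ on the off-shell Bethe vectors of $U_q(\widehat{\mathfrak{gl}}_3)$. We derive all nine of their formulas, for all $n$, in one calculation from the RTT relation. The key observation is that, in sorted bases of the auxiliary space, every matrix element of $T(x_1)\otimes\cdots\otimes T(x_m)$ sends the vacuum to an explicit multiple of a single Bethe vector.

## 1. The theorem

Let $q^2\neq0,1$, and put
$$f(x,y)=\frac{qx-q^{-1}y}{x-y},\qquad g(x,y)=\frac{q-q^{-1}}{x-y},$$
$$R(x,y)=f(x,y)\sum_i e_{ii}\otimes e_{ii}+\sum_{i\ne j}e_{ii}\otimes e_{jj}+g(x,y)\sum_{i<j}\bigl(x\,e_{ij}\otimes e_{ji}+y\,e_{ji}\otimes e_{ij}\bigr),$$
where $e_{ij}$ are the $3\times3$ matrix units. Let $T(x)$ be a $3\times 3$ matrix of operators, depending on $x$ rationally or as a power series in $x^{-1}$, such that
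$$R(x,y)T_1(x)T_2(y)=T_2(y)T_1(x)R(x,y).\tag{1}$$
Let $\Omega$ be a vacuum vector: $T_{ij}(x)\Omega=0$ for $i>j$, and $T_{ii}(x)\Omega=\lambda_i(x)\Omega$. Put $r_i=\lambda_i/\lambda_2$.

A function with sets as arguments means the product over those sets. We write $+$ for the union of multisets and $-$ for removal. For $|\bar x|=|\bar y|=n$, define
$$\kappa(\bar x|\bar y)=\frac{\prod_{p,s}(x_p-y_s)}{\prod_{p<s}(x_p-x_s)(y_s-y_p)}\,\det\left[\frac{q-q^{-1}}{(x_p-y_s)(qx_p-q^{-1}y_s)}\right],\tag{2}$$
$$\kappa^L=x_1\cdots x_n\,\kappa,\qquad \kappa^R=y_1\cdots y_n\,\kappa .$$
Thus $\kappa^L,\kappa^R$ are the Izergin determinants $\mathsf K_n^{(l)},\mathsf K_n^{(r)}$ of [1] divided by $f(\bar x,\bar y)$. They are regular at $x_p=y_s$. We set them equal to $1$ if either argument is empty. Note also that $1/f(x,x)=0$.

Let $\mathbb B(\bar u;\bar v)$ be the off-shell Bethe vector, normalized as in [1]. We define it by the trace formula (6). Section 6 proves that this agrees with the formula in terms of currents used in [1].

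**Theorem** ([1, Proposition 3.1]). *Let $\bar u,\bar v,\bar w$ be disjoint sets of variables with $|\bar w|=n$, and put $\bar\eta=\bar u+\bar w$, $\bar\xi=\bar v+\bar w$. For all $i,j\in\{1,2,3\}$,*
$$
\begin{aligned}
T_{ij}(\bar w)\,\mathbb B(\bar u;\bar v)=\lambda_2(\bar w)\sum\;&\kappa^L(I_1|\bar w)\,\kappa^L(I_2|I_1)\,\kappa^R(\bar w|J_2)\,\kappa^R(J_2|J_1)\;r_1(J_1)\,r_3(I_2)\\
&\times\frac{f(I_1,\bar u')f(I_1,J_1)f(\bar u',J_1)\;f(I_2,\bar v')f(I_2,J_2)f(\bar v',J_2)}{f(I_2,\bar u')f(I_2,J_1)f(\bar v',J_1)}\;\mathbb B(\bar u';\bar v').
\end{aligned}\tag{3}
$$
*The sum is over partitions $\bar\eta=I_1+\bar u'+J_1$ and $\bar\xi=I_2+\bar v'+J_2$. Here $|I_s|=n$ if $s<i$, $|J_s|=n$ if $s\ge j$, and the other $I_s,J_s$ are empty.*

The nine formulas of [1] are (3) with the subsets named as follows.

| $ij$ | $I_1,\ \bar u',\ J_1$ | $I_2,\ \bar v',\ J_2$ |
|---|---|---|
| 13 | $\varnothing,\ \bar\eta,\ \varnothing$ | $\varnothing,\ \bar\xi,\ \varnothing$ |
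| 12 | $\varnothing,\ \bar\eta,\ \varnothing$ | $\varnothing,\ \bar\xi_{\rm II},\ \bar\xi_{\rm I}$ |
| 23 | $\bar\eta_{\rm I},\ \bar\eta_{\rm II},\ \varnothing$ | $\varnothing,\ \bar\xi,\ \varnothing$ |
| 22 | $\bar\eta_{\rm I},\ \bar\eta_{\rm II},\ \varnothing$ | $\varnothing,\ \bar\xi_{\rm II},\ \bar\xi_{\rm I}$ |
| 11 | $\varnothing,\ \bar\eta_{\rm II},\ \bar\eta_{\rm I}$ | $\varnothing,\ \bar\xi_{\rm II},\ \bar\xi_{\rm I}$ |
| 33 | $\bar\eta_{\rm I},\ \bar\eta_{\rm II},\ \varnothing$ | $\bar\xi_{\rm I},\ \bar\xi_{\rm II},\ \varnothing$ |
| 21 | $\bar\eta_{\rm II},\ \bar\eta_{\rm III},\ \bar\eta_{\rm I}$ | $\varnothing,\ \bar\xi_{\rm II},\ \bar\xi_{\rm I}$ |
| 32 | $\bar\eta_{\rm I},\ \bar\eta_{\rm II},\ \varnothing$ | $\bar\xi_{\rm I},\ \bar\xi_{\rm III},\ \bar\xi_{\rm II}$ |
| 31 | $\bar\eta_{\rm I},\ \bar\eta_{\rm III},\ \bar\eta_{\rm II}$ | $\bar\xi_{\rm I},\ \bar\xi_{\rm III},\ \bar\xi_{\rm II}$ |

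### Previous proofs

The proof in [1] starts from an expansion of projected products of currents and from commutation relations with projected composed currents. It treats the nine cases with $n=1$ separately. It then uses induction on $n$ and a summation identity for Izergin determinants; this step is written out only for $T_{23}$. The rational analogue [2] uses explicit sums for the Bethe vectors and identities for the same determinants.

The simplest proof we know in the literature is the zero modes method of Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov [3]. Liashyk and Pakuliak [4] carried it out in the trigonometric case, for every $\mathfrak{gl}_N$. It has three stages:

1. Compute the actions of $T_{1N}$ and of the zero modes, using projections of currents.
2. Obtain the case $n=1$ by induction on $i$ and $j$.
3. Use induction on $n$, with summation identities for Izergin determinants.

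For Yangians, the recent paper [5] takes the formulas of stage 1 as the definition of Bethe vectors and derives the single actions from them.

### What is new

The new ingredient is Proposition 2, which identifies all sorted matrix elements with Bethe vectors. It follows from moving one variable next to the vacuum. The theorem then amounts to sorting one covector and one vector. This replaces all three stages above: we use no zero modes, no composed currents, no induction on the action formula and no summation identity. Sections 2–5 use only (1), the vacuum conditions, and the Yang–Baxter and unitarity relations for $R$.

The tools have known sources. The trace formula is due to Tarasov and Varchenko [6]. The sorted bases are the $F$-bases of [7, 8], used here in the auxiliary space instead of the quantum space. Lemma 3 is a form of the rank-one multiple commutation relation (see [2, 9]), and we prove it by the argument of Korepin and Izergin [10, 11]. The equality of the two definitions of $\mathbb B$ was conjectured in [12] and proved in [13]. Section 6 gives a new short proof of it, so that no part of the work is delegated to [13].

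## 2. Notation for the auxiliary space

Put $\check R(x,y)=\sigma R(x,y)/f(x,y)$, where $\sigma$ is the flip of $\mathbb C^3\otimes\mathbb C^3$. This matrix is regular at $x=y$. It satisfies the braid form of the Yang–Baxter equation, and
$$\check R(y,x)\check R(x,y)=1,\qquad \check R(x,x)=1.$$

Let $X$ be a multiset of $m$ variables. To each ordering $(x_1,\dots,x_m)$ of $X$ attach a copy of $(\mathbb C^3)^{\otimes m}$, with rational functions as scalars. Identify the copies for $(\dots,x,y,\dots)$ and $(\dots,y,x,\dots)$ by applying $\check R(x,y)$ in those two factors.

These identifications are consistent. By the braid and unitarity relations, a composite depends only on the permutation. Permutations of equal variables act trivially, as one sees by first making equal variables adjacent and using $\check R(x,x)=1$. Relation (1) says that
$$\mathbb T=T_1(x_1)\cdots T_m(x_m)$$
is the same operator in every ordering.

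Write $|k_x\,l_y\cdots\rangle$ for the vector $e_k\otimes e_l\otimes\cdots$ in the ordering $(x,y,\dots)$, and $\langle k_x\,l_y\cdots|$ for the dual basis covector in that ordering. We call $k$ the *colour* of $x$. Reading off the entries of $\check R$, we see that adjacent letters of equal colour commute. For $k\ne l$ we get
$$
|k_x\,l_y\rangle=\frac{|l_y\,k_x\rangle}{f(x,y)}+c_{kl}(x,y)\,|k_y\,l_x\rangle,\qquad
\langle k_y\,l_x|=\frac{\langle l_x\,k_y|}{f(x,y)}+c_{kl}(x,y)\,\langle k_x\,l_y|,\tag{4}
$$
where
$$c_{kl}(x,y)=\frac{q-q^{-1}}{qx-q^{-1}y}\times\begin{cases}y,&k<l,\\ x,&k>l.\end{cases}\tag{5}$$
These rules apply to adjacent letters of any word. Thus *two variables that pass each other either keep their colours or swap them*.

We write $k_{\bar x}$ for a block of variables of colour $k$; the order within a block is irrelevant. The Bethe vector is
$$\mathbb B(\bar u;\bar v)=\frac{\langle 1_{\bar u}\,2_{\bar v}|\,\mathbb T\,|3_{\bar v}\,2_{\bar u}\rangle\,\Omega}{\lambda_2(\bar u)\lambda_2(\bar v)}.\tag{6}$$
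This is the trace formula of [6], whose product of $R$-matrices is the change of ordering from $(\bar v,\bar u)$ to $(\bar u,\bar v)$. For example,
$$\mathbb B(u;v)=\frac{T_{12}(u)T_{23}(v)+v\,g(v,u)\,T_{13}(u)T_{22}(v)}{\lambda_2(u)\lambda_2(v)f(v,u)}\,\Omega .$$
Formula (6) is regular when $\bar u$ and $\bar v$ have common elements, as they may on the right side of (3).

Dividing $T(x)$ by $\lambda_2(x)$ preserves (1) and $\mathbb B$. **In Sections 3–5 we therefore take $\lambda_2=1$**, so that $\lambda_i=r_i$.

## 3. Sorted matrix elements are Bethe vectors

For two partitions $X=C_1+C_2+C_3=D_1+D_2+D_3$, define the *sorted* covector and vector, and their matrix element, by
$$\langle C|=\langle 1_{C_1}2_{C_2}3_{C_3}|,\qquad |D\rangle=|3_{D_3}2_{D_2}1_{D_1}\rangle,\qquad Z(C|D)=\langle C|\mathbb T|D\rangle\,\Omega .$$
Colours increase in the covector and decrease in the vector. Write $C_{>k}=\sum_{s>k}C_s$ and $D_{<k}=\sum_{s<k}D_s$.

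**Lemma 1.** *Let $x\in C_k$ and $x\in D_l$. If $k>l$, then $Z(C|D)=0$. If $k=l$, then*
$$Z(C|D)=\frac{\lambda_k(x)}{f(C_{>k},x)\,f(x,D_{<k})}\;Z(C-x\,|\,D-x),$$
*where one copy of $x$ is deleted from $C_k$ and from $D_k$.*

*Proof.* Use (4) to move $x$ to the right end of both words, so that $T(x)$ acts directly on $\Omega$.

In the covector, after leaving its own block, $x$ passes only colours greater than $k$. It therefore arrives with a colour $k'\ge k$. Equality holds only in the term with no swaps. That term has coefficient $1/f(C_{>k},x)$ and leaves all other letters unchanged.

In the vector, $x$ likewise arrives with a colour $l'\le l$. Equality holds only in the term with no swaps, which has coefficient $1/f(x,D_{<l})$.

Now $T_{k'l'}(x)\Omega=0$ for $k'>l'$. If $k>l$, no term survives. If $k=l$, only the term with $k'=l'=k$ survives. ∎

**Proposition 2.** *Let the variables of $X$ be distinct. Then $Z(C|D)=0$ unless $D_1\subset C_1$ and $C_3\subset D_3$. In that case*
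$$Z(C|D)=\frac{r_1(D_1)\,r_3(C_3)}{f(C_2,D_1)\,f(C_3,D_1)\,f(C_3,D_2)}\;\mathbb B(C_1-D_1;\,D_3-C_3).$$

*Proof.* The vanishing is the first part of Lemma 1. In the remaining case put $\bar u'=C_1-D_1$ and $\bar v'=D_3-C_3$. Use Lemma 1 to delete the variables of $D_1$, and then those of $C_3$. This produces the stated factor and leaves
$$\langle 1_{\bar u'}\,2_{C_2}|\,\mathbb T\,|3_{\bar v'}\,2_{D_2}\rangle\,\Omega,\qquad\text{where}\quad C_2+\bar u'=D_2+\bar v'.$$
The covector now has no colour 3, and the vector has no colour 1. By Lemma 1, a variable of colour 2 can be inserted into both words, or deleted from both, with factor $1$. Insert $\bar u'$ and then delete $D_2$. The result is
$$\langle 1_{\bar u'}\,2_{\bar v'}|\,\mathbb T\,|3_{\bar v'}\,2_{\bar u'}\rangle\,\Omega=\mathbb B(\bar u';\bar v').\qquad∎$$

## 4. Sorting two blocks

The identity matrix $T=1$ satisfies (1), so Lemma 1 also computes $\langle C|D\rangle$. For distinct variables it gives
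$$\langle C|D\rangle=\delta_{C,D}\prod_{k>l}f(C_k,C_l)^{-1}.\tag{7}$$
Indeed, suppose the pairing is nonzero. Then $|C_k|=|D_k|$ for each $k$, since (4) conserves colours. By Lemma 1, no variable has a greater colour in $C$ than in $D$. Hence $C=D$, and deleting the variables one at a time gives the value.

In particular, the $3^m$ sorted vectors form a basis, and the sorted covectors form its dual basis up to the factors in (7).

**Lemma 3.** *Let $\bar w,\bar t$ be disjoint sets with $|\bar w|=n$. Then*
$$
\begin{aligned}
|k_{\bar w}\,l_{\bar t}\rangle&=\sum \kappa^R(\bar w|J)\,f(J',J)\;|l_{J'}\,k_J\rangle&&(k<l),\\
\langle k_{\bar w}\,l_{\bar t}|&=\sum \kappa^L(I|\bar w)\,f(I,I')\;\langle l_{I'}\,k_I|&&(k>l),
\end{aligned}
$$
*where the sums are over partitions $\bar w+\bar t=J+J'$ with $|J|=n$, and $\bar w+\bar t=I+I'$ with $|I|=n$.*

*Proof.* By (7), the coefficients are $f(J',J)\langle k_J\,l_{J'}|k_{\bar w}\,l_{\bar t}\rangle$ and $f(I,I')\langle k_{\bar w}\,l_{\bar t}|k_I\,l_{I'}\rangle$. So it suffices to show that, for $\bar x+\bar x'=\bar y+\bar y'$ and $|\bar x|=|\bar y|=n$,
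$$\langle k_{\bar y}\,l_{\bar y'}|k_{\bar x}\,l_{\bar x'}\rangle=\begin{cases}\kappa^R(\bar x|\bar y),&k<l,\\ \kappa^L(\bar x|\bar y),&k>l.\end{cases}$$
A letter common to the two words can be placed at the same end of both, so it can be deleted or inserted freely. Insert $\bar y$ and delete $\bar x'$, both in colour $l$. The pairing becomes the domain wall partition function
$$W_n=\langle k_{\bar y}\,l_{\bar x}|k_{\bar x}\,l_{\bar y}\rangle .$$

We evaluate $W_n$ for independent $\bar x,\bar y$; the general case is a specialization. By (4), it is a sum of products of weights, one weight for each pair $(x_p,y_s)$. Every product contains some $c_{kl}(x_1,y_s)$, because $x_1$ changes colour from $k$ to $l$. By (5),
$$W_n\prod_s(qx_1-q^{-1}y_s)$$
is therefore a polynomial in $x_1$ of degree less than $n$ if $k<l$, and $x_1$ times such a polynomial if $k>l$. At each of the $n$ points $x_1=y_s$, deleting the two common letters reduces $W_n$ to $W_{n-1}$ in the remaining variables. These properties determine $W_n$ from $W_0=1$.

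The function (2) is symmetric in $\bar x$ and in $\bar y$. As a function of $x_1$, it has only simple poles, at $qx_1=q^{-1}y_s$, and it vanishes at infinity. At $x_1=y_1$ it equals $y_1^{-1}\kappa(\bar x-x_1|\bar y-y_1)$. So $\kappa^R$ and $\kappa^L$ have the properties that determine $W_n$ in the two cases. ∎

## 5. Proof of the theorem

By (6),
$$T_{ij}(\bar w)\,\mathbb B(\bar u;\bar v)=\langle i_{\bar w}\,1_{\bar u}\,2_{\bar v}|\;\mathbb T\;|j_{\bar w}\,3_{\bar v}\,2_{\bar u}\rangle\,\Omega .$$
Sort each word by moving its first block to the right. This takes $i-1$ applications of Lemma 3 for the covector and $3-j$ for the vector:
$$
\begin{aligned}
\langle i_{\bar w}\,1_{\bar u}\,2_{\bar v}|&=\sum_{I_1\subset\bar\eta}\ \sum_{I_2\subset\bar v+I_1}\kappa^L(I_1|\bar w)\,\kappa^L(I_2|I_1)\,f(I_1,C_1)\,f(I_2,C_2)\;\langle C|,\\
|j_{\bar w}\,3_{\bar v}\,2_{\bar u}\rangle&=\sum_{J_2\subset\bar\xi}\ \sum_{J_1\subset\bar u+J_2}\kappa^R(\bar w|J_2)\,\kappa^R(J_2|J_1)\,f(D_3,J_2)\,f(D_2,J_1)\;|D\rangle .
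\end{aligned}
$$
The sizes of $I_s$ and $J_s$ are those in the theorem, and
$$(C_1,C_2,C_3)=(\bar\eta-I_1,\ \bar v+I_1-I_2,\ I_2),\qquad (D_1,D_2,D_3)=(J_1,\ \bar u+J_2-J_1,\ \bar\xi-J_2).$$

By Proposition 2, a pair $(C,D)$ contributes only if we can write $\bar\eta=I_1+\bar u'+J_1$ and $\bar\xi=I_2+\bar v'+J_2$. Its contribution is $\mathbb B(\bar u';\bar v')$ times the four factors $\kappa$, times
$$r_1(J_1)\,r_3(I_2)\;\frac{f(I_1,\bar u'+J_1)\,f(I_2+\bar v',J_2)}{f(I_2,J_1)}\cdot\frac{f(I_2,C_2)}{f(I_2,D_2)}\cdot\frac{f(D_2,J_1)}{f(C_2,J_1)} .$$
The set $C_2+\bar u'=D_2+\bar v'$ is disjoint from $I_2$ and $J_1$. Hence the last two ratios equal
$$\frac{f(I_2,\bar v')}{f(I_2,\bar u')}\qquad\text{and}\qquad\frac{f(\bar u',J_1)}{f(\bar v',J_1)} .$$
This gives exactly the summand of (3).

Finally, (3) does not impose the conditions $I_2\subset\bar v+I_1$ and $J_1\subset\bar u+J_2$. If the first fails, some $w\in I_2\cap\bar w$ lies in $\bar u'+J_1$. If the second fails, some $w\in J_1\cap\bar w$ lies in $I_2+\bar v'$. In either case the summand of (3) contains $1/f(w,w)=0$, and its other factors are finite. So the extra terms vanish. ∎

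## 6. The current formula gives the same vectors

This section is needed only to match (6) with the presentation of $\mathbb B$ in [1]. We no longer assume $\lambda_2=1$.

We first recall the standard structure of $U=U_q(\widehat{\mathfrak{gl}}_3)$, for generic $q$, on which that presentation rests (see [14, 15] and [1, §2]). The algebra is generated by the modes of two matrices $L^\pm(x)$, which are power series in $x^{\mp1}$. They satisfy (1) for every choice of signs, and $T=L^+$. Their Gauss decomposition is
$$L^\pm_{ij}=\sum_{s\ge\max(i,j)}F^\pm_{si}\,k^\pm_s\,E^\pm_{js},\qquad F^\pm_{ss}=E^\pm_{ss}=1.\tag{8}$$
The currents are $F_i(x)=F^+_{i+1,i}(x)-F^-_{i+1,i}(x)=\sum_{d\in\mathbb Z} F_i[d]x^{-d}$. We use two facts.

**(a)** One has $(x-y)\,k^\pm_{i+1}(x)F_i(y)=(qx-q^{-1}y)\,F_i(y)k^\pm_{i+1}(x)$. The current $F_1$ commutes with $k_3^\pm$ and $E^\pm_{23}$.

**(b)** Let $U_f,U_k,U_e$ be the subalgebras generated by the modes of the Gauss coordinates $F,k,E$ respectively. A superscript $\pm$ restricts to one sign. Multiplication gives linear isomorphisms $U\cong U_f\otimes U_k\otimes U_e$ and $U_f\cong U_f^-\otimes U_f^+$. Products of modes of $L^+$ lie in $U_f^+U_k^+U_e^+$.

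The projection $P:U_f\to U_f^+$ is defined by $P(f_-f_+)=\varepsilon(f_-)f_+$ for $f_\pm\in U_f^\pm$, where the counit $\varepsilon$ kills the modes of $F^-_{si}$ for $s>i$. Put
$$\mathcal F=F_2(v_b)\cdots F_2(v_1)F_1(u_a)\cdots F_1(u_1),\qquad \beta=\prod_{p>s}f(u_p,u_s)\prod_{p>s}f(v_p,v_s).$$
The Bethe vector of [1] is $r_3(\bar v)$ times the left side of the following identity, and (6) is $r_3(\bar v)$ times the right side.

**Proposition 4.**
$$\frac{\beta}{f(\bar v,\bar u)}\,P(\mathcal F)\,\Omega=\frac{\langle1_{\bar u}\,2_{\bar v}|\,\mathbb T\,|3_{\bar v}\,2_{\bar u}\rangle\,\Omega}{\lambda_2(\bar u)\lambda_3(\bar v)} .\tag{9}$$

*Proof.* Write $(x_1,\dots,x_m)=(v_b,\dots,v_1,u_a,\dots,u_1)$. We begin with two reductions.

First, by (8) and (b), a polynomial in the modes of $L^+$ acts on all vacua of weight $\lambda$ as one and the same element of $U_f^+$. So it suffices to prove (9) in the Verma module $M=U_f\Omega\cong U_f$, on which $P$ acts. In $M$, all $E^\pm_{ij}$ with $i<j$ kill $\Omega$, and $k_i^\pm\Omega=\lambda_i^\pm\Omega$, where we take $\lambda_i^+=\lambda_i$ and $\lambda_i^-=\lambda_i(\infty)^{-1}$.

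Second, it suffices to prove (9) after multiplication by a nonzero polynomial. To see this, note that $\ker P$ is a right ideal of $U_f$ containing all elements of negative mode degree. So $P(F_{i_1}[d_1]\cdots F_{i_m}[d_m])=0$ unless all partial sums $d_1+\dots+d_p$ are nonnegative. Thus $P(\mathcal F)$, like $\mathbb T$, is a power series in $x_2/x_1,\dots,x_m/x_{m-1},1/x_m$. Multiplication by a nonzero polynomial is injective on such series. We may therefore compute with $M$-valued formal series with all nonzero polynomials inverted.

Now put
$$\Lambda(x)=\frac{L^+(x)}{\lambda^+_s(x)}-\frac{L^-(x)}{\lambda^-_s},\qquad s=2\text{ for }x\in\bar u,\quad s=3\text{ for }x\in\bar v,$$
$$Y=\langle1_{\bar u}\,2_{\bar v}|\,\Lambda_1(x_1)\cdots\Lambda_m(x_m)\,|3_{\bar v}\,2_{\bar u}\rangle\,\Omega .$$
We show that both sides of (9) equal $PY$.

*Right side.* Expand $Y$ according to the signs. Suppose that some variable $x$ carries $L^-$. Move it to the left end of both words, which is allowed because (1) holds for all signs. Outside its own block, it passes only smaller colours in the covector and only larger colours in the vector. So the leftmost operator is $L^-_{ij}(x)$ with $i<j$, and by (8) its image lies in $\ker P$. Only the term with all signs $+$ remains. It is the right side of (9), and $P$ fixes it by (b).

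*Left side.* Let $\Omega_p=F_1(u_p)\cdots F_1(u_1)\Omega$. By (a), $E^\pm_{23}$ kills $\Omega_p$. So $L^\pm_{22}$ and $L^\pm_{12}$ act on $\Omega_p$ as $k_2^\pm$ and $F_{21}^\pm k_2^\pm$. Using (a) again,
$$\Lambda_{22}(u_{p+1})\,\Omega_p=0,\qquad \Lambda_{12}(u_{p+1})\,\Omega_p=\prod_{s\le p}f(u_{p+1},u_s)\;\Omega_{p+1}.\tag{10}$$
Expand $\langle1_{\bar u}\,2_{\bar v}|$ in the ordering $(x_1,\dots,x_m)$. By (7), the coefficient of $\langle2_{\bar v}\,1_{\bar u}|$ is $1/f(\bar v,\bar u)$. Every other word gives colour 2 to some $u_p$. Applying (10) up to the least such $p$ shows that this word contributes zero. Hence
$$Y=\frac{\Lambda_{23}(v_b)\cdots\Lambda_{23}(v_1)\,\Lambda_{12}(u_a)\cdots\Lambda_{12}(u_1)\,\Omega}{f(\bar v,\bar u)} .$$
Since $L^\pm_{23}=F^\pm_{32}k_3^\pm$, fact (a) shows that $\Lambda_{23}(v_p)$ acts here as $\prod_{s<p}f(v_p,v_s)\,F_2(v_p)$. Together with (10), this gives $Y=\beta\,\mathcal F\Omega/f(\bar v,\bar u)$. So $PY$ is the left side of (9). ∎
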